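\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\indc}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[A rigid body in a rarefied gas]{A short derivation of the Ornstein--Uhlenbeck process for a rigid body in a rarefied gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodineau, Gallagher and Saint-Raymond proved that the velocity of a heavy convex body in a two-dimensional gas of $N$ hard spheres near equilibrium converges to an Ornstein--Uhlenbeck process. We give a short proof of their theorem. If $\alpha^2$ is the mass ratio, we show that the whole path of the body is within $O(\alpha)$ of the linear Boltzmann process in total variation, as soon as $\alpha\log\log N$ is large.

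The proof rests on one estimate, which says that incoming atoms are almost independent of the past of the body. An average over Galilean boosts replaces the geometric analysis of recollisions, and an interpolation inequality replaces the pruning of collision trees.
\end{abstract}

\maketitle

\section{Introduction}

A heavy body in a gas receives many small kicks, and its velocity is expected to diffuse although the dynamics is deterministic. For an ideal gas this was proved by Holley \cite{Ho} in dimension one, and by D\"urr, Goldstein and Lebowitz \cite{DGL1,DGL2} for spheres and convex bodies in higher dimensions. When the atoms also collide with each other, the available tool is Lanford's expansion \cite{La,CIP,GST}, which converges only for a fraction of the mean free time. Near equilibrium it can be iterated, thanks to the bounds provided by the invariant measure \cite{BLLS,LS}. Bodineau, Gallagher and Saint-Raymond \cite{BGS1} made the iteration quantitative by pruning the collision trees, and obtained Brownian motion for a tagged sphere. Their pruning was later refined by Foug\`eres \cite{Fo}.

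The case of a heavy convex body among interacting hard spheres was settled in \cite{BGS2}. A rotating body can hit the same atom several times in a row, and this is too likely to be treated like the other recollisions. The proof in \cite{BGS2} therefore modifies both the dynamics and the Boltzmann hierarchy. It then prunes and truncates the two expansions, and couples them by removing a set of bad parameters at each branching.

In this paper we prove the results of \cite{BGS2}, in a stronger form, without any of these constructions. The only external results we use are the basic properties of billiard flows and the martingale central limit theorem.

\subsection{The microscopic model}

The model is that of \cite{BGS2}, written in rescaled variables. Let $\Sigma\subset\R^2$ be a compact convex set whose boundary is smooth and has positive curvature. For $0<\alpha\le1$, let $\Sigma_\alpha$ be its closed $\alpha/2$-neighbourhood. The torus $\T^2=\R^2/\mathbb Z^2$ contains $N$ \emph{atoms}, which are discs of diameter $\eps=1/N$ and mass $\alpha^2$. It also contains a \emph{body} of shape $(\eps/\alpha)\Sigma$, mass $1$ and moment of inertia $(\eps/\alpha)^2I$, the centre of mass of $\Sigma$ being the origin.

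An atom has coordinates $z=(x,v)\in\T^2\times\R^2$. The body has coordinates $Y=(X,\Theta,V,\Omega)\in\T^2\times\mathbb S\times\R^2\times\R$, and we set $U=(V,\Omega)$. A \emph{configuration} $A$ is a finite list of atoms, with or without the body. We denote by $|A|$ its number of atoms and by
\[
E(A)=\tfrac12\Big(|V|^2+I\Omega^2+\sum_i|v_i|^2\Big)
\]
its energy, the first two terms being omitted if the body is absent. A configuration is \emph{admissible} if its particles do not overlap.

\subsection{Laws of motion}

Between collisions the velocities are constant, and
\[
\dot x_i=v_i/\alpha,\qquad \dot X=V,\qquad \dot\Theta=\alpha\Omega/\eps .
\]
Two atoms touch when $x_i=x_j+\eps q$ with $|q|=1$. The collision law is then
\begin{equation}\label{law1}
b=(v_i-v_j)\cdot q,\qquad v_i'=v_i-bq,\qquad v_j'=v_j+bq .
\end{equation}
An atom touches the body when $x=X+(\eps/\alpha)R_\Theta q$ with $q\in\partial\Sigma_\alpha$, where $R_\Theta$ is the rotation of angle $\Theta$. Let $\nu(q)$ be the outward normal at $q$, and set
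\[
\nu=R_\Theta\nu(q),\qquad \ell=q^\perp\cdot\nu(q),\qquad \mu=\alpha^2(1+\ell^2/I),\qquad e=(\nu,\ell/I),
\]
with $q^\perp=(-q_2,q_1)$. The collision law is
\begin{equation}\label{law2}
b=v\cdot\nu-\alpha(V\cdot\nu+\ell\Omega),\qquad v'=v-\frac{2b}{1+\mu}\,\nu,\qquad U'=U+\frac{2\alpha b}{1+\mu}\,e .
\end{equation}
Both laws are linear involutions which preserve the energy and change $b$ into $-b$. A contact is incoming if $b<0$ and outgoing if $b>0$. We write $b_\pm=\max(\pm b,0)$, and $dq$ for arc length.

\subsection{Initial data}

Fix $\beta>0$. Let $M(v)$ and $\bar M(Y)$ be the probability densities proportional to $e^{-\beta|v|^2/2}$ and $e^{-\beta E(Y)}$. The Gibbs measure $M_N$ is the probability density proportional to $\bar M(Y)\prod_{i\le N}M(v_i)$ on admissible configurations. The system starts from $g_0(Y)M_N$, where
\[
0\le g_0\in L^\infty,\qquad \int \bar Mg_0\,dY=1 .
\]
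This measure has mass $1+O(\eps/\alpha^2)$, by Lemma~\ref{static} below. We denote by $f^{(1)}_{N+1}(t)$ the density of $Y(t)$.

\subsection{Main results}

The \emph{linear Boltzmann process} $\bar Y$ starts from $\bar Mg_0$, moves freely, and jumps from $Y$ to $Y'=(X,\Theta,U')$ at rate $\alpha^{-2}M(v)\,b_-\,dq\,dv$. Its density is $\bar Mg_\eps$, where $g_\eps(0)=g_0$ and
\begin{equation}\label{LB}
\Big(\partial_t+V\cdot\nabla_X+\frac\alpha\eps\Omega\,\partial_\Theta\Big)g_\eps
=\frac1{\alpha^2}\int_{\partial\Sigma_\alpha\times\R^2}M(v)\big(g_\eps(Y')b_+-g_\eps(Y)b_-\big)\,dq\,dv .
\end{equation}
This is the linear Boltzmann equation of \cite{BGS2}. The divergence theorem gives
\begin{equation}\label{div}
\int_{\partial\Sigma_\alpha}e\,dq=0,
\end{equation}
so constants solve \eqref{LB}, and the Duhamel series satisfies $0\le g_\eps\le\|g_0\|_\infty$. Hence $\bar Y$ makes $O(\alpha^{-2})$ jumps per unit time on average and does not explode. By contraction in $L^1(\bar M)$, $g_\eps$ is the only bounded solution.

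\begin{thm}\label{thm1}
For every $T\ge1$ there is a constant $C_T$, depending also on $\beta,I,\Sigma$, with the following property. If $N\eps=1$, $\alpha\le1$ and $\alpha\log\log N\ge C_T$, then the laws of the paths $(Y(t))_{t\le T}$ and $(\bar Y(t))_{t\le T}$ differ by at most $C_T\alpha\|g_0\|_\infty$ in total variation. In particular,
\[
\sup_{t\le T}\big\|f^{(1)}_{N+1}(t)-\bar Mg_\eps(t)\big\|_{L^1}\le C_T\alpha\|g_0\|_\infty .
\]
\end{thm}

Let $L$ be the perimeter of $\Sigma$, $\cK=\int_{\partial\Sigma}\ell^2\,dq$, $a=(8/\pi\beta)^{1/2}$, and
\[
\cL=\frac1\beta\Big(\frac L2\Delta_V+\frac{\cK}{I^2}\partial_\Omega^2\Big)-\frac L2V\cdot\nabla_V-\frac{\cK}I\Omega\,\partial_\Omega .
\]
We write $\langle\cdot\rangle$ for the average over $\Theta$. In the next two statements $g_0$ and $T$ are fixed, and we take the joint limit
\begin{equation}\label{limit}
\alpha\to0,\qquad N\eps=1,\qquad \alpha\log\log N\to\infty .
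\end{equation}

\begin{thm}\label{thm2}
The density $f^{(1)}_{N+1}$ converges to $\bar Mg$, weak-$\star$ in $L^\infty([0,T]\times\T^2\times\mathbb S\times\R^3)$, where $g(t,X,V,\Omega)$ is the solution of
\begin{equation}\label{FP}
\partial_tg+V\cdot\nabla_Xg=a\cL g,\qquad g(0)=\langle g_0\rangle .
\end{equation}
\end{thm}

\begin{thm}\label{thm3}
The process $(V,\Omega)$ converges in law on $[0,T]$ to the Ornstein--Uhlenbeck process with generator $a\cL$. More precisely, $(X,V,\Omega)$ converges in the Skorokhod space to the solution of $dX=V\,dt$ and
\begin{equation}\label{OU}
dV=-\frac{aL}2V\,dt+\sqrt{\frac{aL}\beta}\,dW_1,\qquad
d\Omega=-\frac{a\cK}I\Omega\,dt+\sqrt{\frac{2a\cK}{\beta I^2}}\,dW_2,
\end{equation}
with initial law the marginal of $\bar Mg_0$. Here $W_1\in\R^2$ and $W_2\in\R$ are independent Brownian motions.
\end{thm}

These statements contain the three main theorems of \cite{BGS2}. There it is assumed that $\alpha^4\log\log N\to\infty$, that $g_0$ is Lipschitz, and, for the convergence of the process, that $g_0=1$. The coefficients in \eqref{OU} are those of the generator $a\cL$ of \cite{BGS2}; the stochastic equation displayed in the preprint of that paper differs from them by constant factors.

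\section{Series expansion and structure of the proof}\label{sec2}

Both laws in Theorem~\ref{thm1} are obtained from the case $g_0=1$ by multiplying by $g_0(Y(0))$. In Sections \ref{sec2}--\ref{sec4} we therefore take $g_0=1$, and we assume the hypotheses of Theorem~\ref{thm1}.

The constants $C,c$ depend only on $\beta,I,\Sigma$, and $\Lambda$ denotes a quantity of the form $e^{C/\alpha}$. All of them may change from line to line. Taking $C_T$ large, we may assume that
\begin{equation}\label{small}
\Lambda\eps^{1/8}\le\alpha
\end{equation}
for each of the finitely many $\Lambda$ that occur. We fix $r=C\eps/\alpha\ge\eps/\alpha$ such that the centres of two particles which touch or overlap are within distance $r$.

\subsection{The billiard flow}

In the coordinates $(X,\sqrt I\eps\Theta/\alpha,\alpha x_1,\alpha x_2,\dots)$, any finite system of our particles is a billiard in a flat torus. Indeed, the contact conditions define smooth, pairwise transverse hypersurfaces, and \eqref{law1}, \eqref{law2} are the orthogonal reflections in them. We use two classical facts about billiards (see \cite[Chapter 6]{CFS}, and \cite[Chapter 4]{CIP} for hard spheres).

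First, for almost every initial configuration the flow is defined for all times, with locally finitely many collisions, all binary and non-grazing. It preserves Lebesgue measure and the energy.

Second, collisions are counted by the flux through the boundary. Let $A[p,q,u]$ be the configuration $A$ with one more atom, of velocity $u$, touching the particle $p$ of $A$ at the point $q$. Set $c_p=\alpha^{-1}$ if $p$ is an atom and $c_p=\alpha^{-2}$ if $p$ is the body. Then, for measurable $\psi\ge0$,
\begin{equation}\label{flux}
\int\sum_s\psi\big(s,Z(s^\pm)\big)\,dZ=\eps\int ds\,dA\sum_pc_p\int b_\pm\,\psi\big(s,A[p,q,u]\big)\,dq\,du .
\end{equation}
Here $Z(\cdot)$ is the trajectory issued from $Z$, the sum on the left runs over the collision times of its last atom, and only admissible configurations are integrated.

\subsection{Correlation functions}

Our correlation functions record the past of the body. Let $A$ consist of the body and $k\le N$ atoms, and let $Z$ denote the other $N-k$ atoms. Let $\gamma_t(A,Z)$ be the path of the body on $[0,t]$ along the trajectory which reaches $(A,Z)$ at time $t$. We define a measure on the space of c\`adl\`ag paths by
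\[
F_t(A)=\eps^k\frac{N!}{(N-k)!}\int\delta_{\gamma_t(A,Z)}\,M_N(A,Z)\,dZ .
\]
Since $M_N$ is invariant, $dF_t:=F_t(A;d\gamma)\,dA$ is, up to the prefactor, the joint law of the path on $[0,t]$ and of the configuration $A$ at time $t$. The mass $F(A)$ of $F_t(A)$ does not depend on $t$. For a configuration $B$ without the body, $G(B)$ is defined like $F(A)$, from the Gibbs measure of $N$ atoms alone. These objects are set to zero on non-admissible configurations and for $k>N$. By translation invariance, $G(z)=M(v)$ for a single atom.

We write $|\cdot|$ for the total variation norm of a measure on paths. We write $\gamma\oplus\gamma'$ for the path $\gamma$ followed by $\gamma'$, and $F_t(A)\oplus\gamma'$ for the image of $F_t(A)$ under $\gamma\mapsto\gamma\oplus\gamma'$. This operation does not increase the norm.

All estimates are expressed with the four weights
\[
\omega_j(A)=\exp\big((j+1)\lambda|A|-\beta_jE(A)\big),\qquad \beta_j=(1-j/4)\beta,\qquad 0\le j\le3,
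\]
where $\lambda\ge2\beta$ is a large constant. They increase with $j$, are multiplicative under unions of configurations, and satisfy
\begin{equation}\label{weights}
\omega_2^2=\omega_1\omega_3,\qquad (1+|A|+E(A))^3\,\omega_j(A)\le C\omega_{j+1}(A).
\end{equation}
Let $M(A)$ be the product of the densities $\bar M$ and $M$ over the particles of $A$. The following bounds are proved in the Appendix.

\begin{lem}\label{static}
If $\lambda$ is large enough, then on admissible configurations
\[
F,\ G,\ M\le C\omega_0,\qquad |F-M|,\ |G-M|\le C\eps\alpha^{-2}\omega_0 .
\]
\end{lem}

\subsection{Collision trees}

Given a configuration $A$ and $h>0$, a \emph{tree} is a sequence $\tau=(t_i,p_i,q_i,u_i)_{1\le i\le n}$, with $n\ge0$ and $h>t_1>\dots>t_n>0$. Its \emph{pseudo-trajectory} starts from $A$ at time $h$ and follows the flow backwards. At time $t_i$ an atom of velocity $u_i$ is created, touching at $q_i$ one of the particles already present, called its parent $p_i$. Let $b_i$ be the value of $b$ for this contact. If $b_i>0$, the collision law is applied. The backward flow of the enlarged system is then resumed.

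We set $J=\prod_ib_i$, and denote by $A_\tau$ the configuration at time $0$ and by $\gamma_\tau$ the path of the body on $[0,h]$. If $A$ is not admissible, or if a creation causes an overlap, the pseudo-trajectory is stopped and $J=0$. We have
\begin{equation}\label{energy}
|A_\tau|=|A|+n,\qquad E(A_\tau)=E(A)+\tfrac12\sum_i|u_i|^2,
\end{equation}
and we use these formulas to define $\omega_j(A_\tau)$ for stopped trees as well. Finally, $d\tau$ stands for summation over $n$ and the $p_i$, and integration against $\prod_ic_{p_i}\,dt_i\,dq_i\,du_i$.

The next lemma is Lanford's continuity estimate, with $1+J^2$ in place of $|J|$. Its proof is in the Appendix.

\begin{lem}\label{cont}
For $j\le2$, the trees with $n$ creations contribute at most $\Lambda(Ch/\alpha)^n\omega_{j+1}(A)$ to the integral below. Consequently there is $c>0$ such that, for $h\le c\alpha$,
\[
\int(1+J^2)\,\omega_j(A_\tau)\,d\tau\le\Lambda\,\omega_{j+1}(A).
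\]
\end{lem}

We now derive the BBGKY series in a form that keeps track of the path. The argument is of a known type, close to the pathwise identity of \cite{PS1} and to the dual expansions of \cite{Ge,BGSS}.

\begin{prop}\label{series}
For $t\ge0$, $h\le c\alpha$ and almost all $A$ and $B$,
\[
F_{t+h}(A)=\int J\,F_t(A_\tau)\oplus\gamma_\tau\,d\tau,\qquad G(B)=\int J\,G(B_\tau)\,d\tau .
\]
Moreover, the image of $|J|\,d\tau\,dA$ under $(A,\tau)\mapsto A_\tau$ is absolutely continuous, with or without the body.
\end{prop}

\begin{proof}
Shift time so that $[t,t+h]$ becomes $[0,h]$. Call \emph{state} a pair $S=(\gamma,A)$ made of a past path and a present configuration. Its \emph{autonomous evolution} $S(\cdot)$ moves $A$ by its own flow and extends $\gamma$ accordingly. Let $\varphi$ be a bounded function of states with $k$ atoms at time $h$. For a state $S$ with $k+n$ atoms at time $s$, define
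\begin{gather*}
\varphi_0(s,S)=\varphi(S(h)),\\
\varphi_n(s,S)=\sum_{s'}\Big[\varphi_{n-1}\big(s',\widehat S(s'^+)\big)-\varphi_{n-1}\big(s',\widehat S(s'^-)\big)\Big].
\end{gather*}
The sum runs over the times $s'\in(s,h)$ at which the last atom collides in the autonomous evolution, and the hat removes that atom. By \eqref{flux}, the flows that occur here and below are defined almost surely.

Along a trajectory of the full system, let $S_{j_1\dots j_n}(s)$ be the state of the group formed by the body and the atoms $1,\dots,k,j_1,\dots,j_n$. We claim that
\[
\sum_{n\ge0}\ \sum_{\substack{j_1,\dots,j_n>k\\ \text{distinct}}}\varphi_n\big(s,S_{j_1\dots j_n}(s)\big)
\]
does not depend on $s$. A given term can change in two ways only. Either an outside atom $j$ hits a member of the group, or the last atom $j_n$ hits another member, in which case one bracket leaves the sum defining $\varphi_n$. A change of the first kind for $(j_1,\dots,j_n)$ is exactly cancelled by the simultaneous change of the second kind for $(j_1,\dots,j_n,j)$. This proves the claim.

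At $s=h$ only the term $n=0$ remains. Taking expectations and using the symmetry of the atoms, we get
\begin{equation}\label{dual}
\int\varphi\,dF_{t+h}=\sum_{n\ge0}\eps^{-n}\int\varphi_n(0,\cdot)\,dF_t .
\end{equation}
Apply \eqref{flux} to the last atom in the $n$-th term. The positive parts of the brackets are parametrized by outgoing contacts and the negative parts by incoming ones. This produces a factor $\eps$ and the integral over $(t_n,p_n,q_n,u_n)$, with the signed weight $b_n=(b_n)_+-(b_n)_-$. It leaves an integral of $\varphi_{n-1}(t_n,\cdot)$ over the other particles at time $t_n$. After $n$ such steps, the $n$-th term becomes
\[
\int dA\int_{n\text{ creations}}d\tau\,J\int\varphi(\gamma\oplus\gamma_\tau,A)\,F_t(A_\tau;d\gamma).
\]
The same computation with sums in place of differences gives $|J|$ in place of $J$. By Lemmas \ref{static} and \ref{cont}, this shows that all the integrals converge absolutely. With the indicator of a null set in place of $F_t$, it gives the absolute continuity. Since $\varphi$ is arbitrary, the formula for $F_{t+h}$ follows. The proof for $G$ is the same, without the path.
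\end{proof}

\subsection{Structure of the paper}

Section~\ref{sec3} is the core of the proof. We show there that $F_t(A\cup B)$ is close to $G(B)F_t(A)$. Both sides are expanded with the true dynamics, so recollisions within the family of $A$, or within that of $B$, never have to be estimated. Only encounters between the two families matter; these are the external recollisions of Pulvirenti and Simonella \cite{PS2}. We control them by averaging over Galilean boosts of $B$, an operation which commutes with the whole expansion.

The resulting short-time estimate loses one weight, and we recover it by interpolation with the equilibrium bound. The use of that bound to restart Lanford's argument goes back to \cite{BLLS}. The interpolation is a three-circles argument, and it does the work of the pruning in \cite{BGS1}.

In Section~\ref{sec4} we take for $A$ the body and for $B$ one atom, and compare the path of the body with a Markov process, as is done for an ideal gas in \cite{DGL1,DGL2,MST}. Repeated collisions with one atom appear only at this stage, where errors add up without being amplified. For this reason the dynamics need not be modified. Section~\ref{sec5} contains the diffusion limit.

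\section{Control of correlations}\label{sec3}

\subsection{Averaging over boosts}

Let $A$ be an admissible configuration with the body and $B$ an admissible configuration without it. The two may overlap each other. Set
\[
D_t(A,B)=F_t(A\cup B)-G(B)F_t(A).
\]
For $s>0$ and $w\in\R^2$, the \emph{boosted} configuration is
\[
B^{s,w}=(x_i-sw/\alpha,\ v_i+w)_i .
\]
The map $B\mapsto B^{s,w}$ preserves admissibility and Lebesgue measure. For $|w|\le1$ we have $|v|^2\le\frac43|v+w|^2+4$. Since $\lambda\ge2\beta$ and $\frac43\beta_{j+1}\le\beta_j$, this gives
\begin{equation}\label{boostweight}
\omega_j(B^{s,w})\le\omega_{j+1}(B).
\end{equation}
We measure correlations by
\[
\|D_t\|_j=\sup_{s\ge\eps^{1/4}}\ \operatorname*{ess\,sup}_{A,B}\ \frac1{\omega_j(A\cup B)}\int_{|w|\le1}\big|D_t(A,B^{s,w})\big|\,dw .
\]

\begin{prop}\label{key}
For all $t\le T$, we have $\|D_t\|_3\le\alpha^3$.
\end{prop}

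Lemma~\ref{static} and \eqref{boostweight} give $\|D_t\|_1\le C$ for all $t$. As $\omega_2^2=\omega_1\omega_3$, it follows that
\begin{equation}\label{interp}
\|D_t\|_2\le C\|D_t\|_3^{1/2}.
\end{equation}

\subsection{Encounters between two trees}

Fix $0\le h\le c\alpha$ and $s\ge\eps^{1/4}$. Let $\tau'$ be a tree for $A$ and $\tau''$ a tree for $B$, with weights $J'$ and $J''$. Adding $w$ to the velocities created in $\tau''$ gives a tree for $B^{s,w}$. By Galilean invariance this tree has the same weight $J''$, and at time $\sigma$ its pseudo-trajectory is the image of that of $(B,\tau'')$ by the boost with parameters $(s+h-\sigma,w)$. In particular it ends at $(B_{\tau''})^{s+h,w}$.

We say that the pseudo-trajectories issued from $A$ and $B^{s,w}$ \emph{meet} if, at some time, a particle of one has its centre within distance $r$ of that of a particle of the other.

\begin{lem}\label{meet}
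Let $k$ and $E$ be the number of atoms and the energy of $A_{\tau'}\cup B_{\tau''}$, as given by \eqref{energy}. Then
\[
\int_{|w|\le1}\indc_{\rm meet}\,dw\le C(1+k+E)^3\,\eps^{1/2}/\alpha .
\]
\end{lem}

\begin{proof}
Extend the path of each centre in the two unboosted pseudo-trajectories to $[0,h]$, keeping it constant while the particle is absent. These paths are Lipschitz with constant $C\sqrt E/\alpha$. For a pair of particles, one from each family, the relative position after the boost is
\[
y(\sigma)-\kappa(\sigma)w,\qquad \kappa(\sigma)=(s+h-\sigma)/\alpha\ge\eps^{1/4},
\]
where $y$ does not depend on $w$. If its length is at most $r$ at some time, then it is at most $r'=C(1+\sqrt E)\eps/\alpha$ at some time $\sigma\in\eps\mathbb Z\cap[0,h]$.

Fix such a $\sigma$. A disc of radius $\kappa$ covers each point of the torus at most $C(1+\kappa)^2$ times. So the corresponding set of $w$ has measure at most $C(1+\kappa^{-1})^2r'^2\le C\eps^{-1/2}r'^2$. It remains to sum over at most $(k+1)^2$ pairs and $C\alpha/\eps$ times.
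\end{proof}

\subsection{Propagation of smallness}

\begin{lem}\label{step}
We have $\|D_0\|_3\le\Lambda\eps^{1/4}$ and, for $t\ge0$ and $h\le c\alpha$,
\[
\|D_{t+h}\|_3\le\Lambda\big(\|D_t\|_2+\eps^{1/4}\big).
\]
\end{lem}

\begin{proof}
At time $0$ the path reduces to the point $Y$. Lemma~\ref{static} and \eqref{boostweight} give
\[
|D_0(A,B^{s,w})|\le C\big(\eps\alpha^{-2}+\indc_{\rm meet}\big)\,\omega_1(A\cup B),
\]
where $h=0$ and the trees are empty. The first claim follows from Lemma~\ref{meet} and \eqref{weights}.

For the second claim, expand $F_{t+h}(A\cup B^{s,w})$, $F_{t+h}(A)$ and $G(B^{s,w})$ by Proposition~\ref{series}. In a tree $\tau$ for $A\cup B^{s,w}$, every created atom descends either from $A$ or from $B^{s,w}$. Sort the creations accordingly, and subtract $w$ from the velocities in the second family. This identifies $\tau$ with a pair $(\tau',\tau'')$ as above, and $d\tau=d\tau'\,d\tau''$.

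If the two pseudo-trajectories do not meet, the pseudo-trajectory of $\tau$ is their union, up to the labelling of the atoms. In that case $J=J'J''$ and $\gamma_\tau=\gamma_{\tau'}$. Therefore
\begin{equation}\label{Dseries}
D_{t+h}(A,B^{s,w})=\iint J'J''\,D_t\big(A_{\tau'},(B_{\tau''})^{s+h,w}\big)\oplus\gamma_{\tau'}\,d\tau'\,d\tau''+R(w),
\end{equation}
where, by Lemma~\ref{static},
\[
|R(w)|\le C\iint\indc_{\rm meet}\big(|J|+|J'J''|\big)\,\omega_0\big(A_{\tau'}\cup(B_{\tau''})^{s+h,w}\big)\,d\tau'\,d\tau'' .
\]
We have used here that, by \eqref{energy}, the weight $\omega_0$ at the end of $\tau$ is the one displayed, whether or not there is a meeting.

In the first term of \eqref{Dseries}, $w$ appears only as a boost of the final configuration. We integrate in $w$ first and use the definition of $\|D_t\|_2$, with $s+h$ in place of $s$. This is legitimate for almost all $A,B$, by the absolute continuity in Proposition~\ref{series}. By Lemma~\ref{cont}, the result is at most
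\[
\|D_t\|_2\int|J'|\,\omega_2(A_{\tau'})\,d\tau'\int|J''|\,\omega_2(B_{\tau''})\,d\tau''\le\Lambda\|D_t\|_2\,\omega_3(A\cup B).
\]

For the remainder, write
\[
\indc_{\rm meet}\big(|J|+|J'J''|\big)\le\eps^{1/4}\big(J^2+J'^2J''^2\big)+\eps^{-1/4}\indc_{\rm meet}.
\]
By Lemma~\ref{cont} and \eqref{boostweight}, for each $w$ the first part contributes at most
\[
\Lambda\eps^{1/4}\omega_1(A\cup B^{s,w})\le\Lambda\eps^{1/4}\omega_2(A\cup B).
\]
In the second part we use \eqref{boostweight}, and integrate in $w$ by Lemma~\ref{meet} and \eqref{weights}. We are left with
\[
C\eps^{1/4}\alpha^{-1}\iint\omega_2(A_{\tau'})\,\omega_2(B_{\tau''})\,d\tau'\,d\tau''\le\Lambda\eps^{1/4}\omega_3(A\cup B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $m=\lceil T/c\alpha\rceil$, $h=t/m$ and $x_l=\|D_{lh}\|_3$. By Lemma~\ref{step} and \eqref{interp}, for some fixed $\Lambda\ge1$,
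\[
x_0\le\Lambda\eps^{1/4},\qquad x_{l+1}\le\Lambda\big(x_l^{1/2}+\eps^{1/4}\big).
\]
By induction, $x_l\le4\Lambda^2\eps^{2^{-l-2}}$. Hence
\[
\|D_t\|_3\le\exp\big(C/\alpha-e^{-CT/\alpha}\log N\big).
\]
Since $\log N\ge e^{C_T/\alpha}$, this is at most $e^{-3/\alpha}\le\alpha^3$ when $C_T$ is large.
\end{proof}

\section{Convergence to the linear Boltzmann process}\label{sec4}

\subsection{Geometry of a two-body collision}

As in \cite[Section 3.1]{BGS2}, the curvature of $\Sigma$ prevents repeated collisions with an atom which is not too slow.

\begin{lem}\label{geom}
Consider in the plane an incoming contact between the body and one atom. If their backward free motion brings them into contact again, then $|v-\alpha V|\le C\alpha|\Omega|$.
\end{lem}

\begin{proof}
Take $\Theta=0$ at the contact, and set $u=v/\alpha-V$. Measure lengths and times in units of $\eps/\alpha$. A contact at time $\sigma<0$ means that $q+\sigma u=R_\theta y$, with $\theta=\sigma\Omega$ and $y\in\partial\Sigma_\alpha$. Since $R_\theta y=y+\theta y^\perp+O(\theta^2)$ and $\sigma b>0$,
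\[
(y-q)\cdot\nu=\sigma b/\alpha-\theta\,(y-q)^\perp\cdot\nu+O(\theta^2)\ge-|\theta|\,|y-q|-C\theta^2 .
\]
The curvature of $\partial\Sigma_\alpha$ is bounded below uniformly in $\alpha$, so $(y-q)\cdot\nu\le-c|y-q|^2$. Together, these inequalities give $|y-q|\le C|\theta|$. Then $|\sigma u|=|R_\theta y-q|\le C|\theta|$, that is, $|u|\le C|\Omega|$.
\end{proof}

\subsection{One time step}

Let $\delta=T/\lceil T\eps^{-1/8}\rceil$, so that $\eps^{1/8}/2\le\delta\le\eps^{1/8}$.

\begin{prop}\label{onestep}
Let $0\le t\le T-\delta$, and let $\Psi$ be a measurable function of paths on $[0,t+\delta]$ with $|\Psi|\le1$. If $\bar Y$ is started from $Y(t)$, then
\[
\big|\E\,\Psi(Y_{[0,t+\delta]})-\E\,\Psi(Y_{[0,t]}\oplus\bar Y_{[0,\delta]})\big|\le C\delta\alpha .
\]
\end{prop}

\begin{proof}
Let $\gamma^Y$ be the free path issued from $Y$. Let $\gamma^{Y,s,q,v}$ be the path which is free except for one jump at time $s$, with parameters $(q,v)$. Define
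\[
H(\gamma,Y)=\frac1{\alpha^2}\int_0^\delta ds\int M(v)\,b_-\big[\Psi(\gamma\oplus\gamma^{Y,s,q,v})-\Psi(\gamma\oplus\gamma^Y)\big]\,dq\,dv,
\]
where $b$ is evaluated at $\gamma^Y(s)$. We show that both expectations equal
\begin{equation}\label{first}
\int\big(\Psi(\gamma\oplus\gamma^Y)+H(\gamma,Y)\big)\,F_t(Y;d\gamma)\,dY+O(\delta\alpha).
\end{equation}

\smallskip\noindent
{\bf Step 1.} {\it Expansion to first order.}
The jump rate of $\bar Y$ is at most $C\alpha^{-2}(1+|U|)$, and $|U'|\le C(|U|+|v|)$. Expanding according to the number of jumps in $[0,\delta]$, we find that the conditional expectation of $\Psi(\gamma\oplus\bar Y_{[0,\delta]})$ is
\[
\Psi(\gamma\oplus\gamma^Y)+H(\gamma,Y)+O\big(\delta^2\alpha^{-4}(1+|U|)^2\big).
\]
By Lemma~\ref{static} and \eqref{small}, the second expectation is given by \eqref{first}.

For the first expectation, use \eqref{dual} with $k=0$, $h=\delta$ and $\varphi=\Psi$. The term $n=0$ is the first term of \eqref{first}. By Lemma~\ref{cont}, the terms $n\ge2$ add up to at most $\Lambda\delta^2\le\delta\alpha$. There remains
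\begin{equation}\label{n1}
N\int\varphi_1(0,\gamma,Y,z)\,F_t(Y,z;d\gamma)\,dY\,dz,
\end{equation}
integrated over admissible pairs $(Y,z)$. The sum defining $\varphi_1$ telescopes into the difference of the values of $\Psi$ with and without the atom. So $|\varphi_1|\le2$, and $\varphi_1=0$ unless the atom hits the body before time $\delta$.

\smallskip\noindent
{\bf Step 2.} {\it Factorization.}
We replace $F_t(Y,z)$ by $M(v)F_t(Y)$ in \eqref{n1}. The error is at most
\[
2N\int\indc_{s_0<\delta}\,|D_t(Y,z)|\,dY\,dz,
\]
where $s_0$ is the first collision time of the pair. As $|D_t|\le C\omega_0$, formula \eqref{flux} bounds the part $s_0<\eps^{1/4}$ by $C\eps^{1/4}\alpha^{-2}\le C\delta\alpha$.

For the other part, let $y(s)=x-X+s(v/\alpha-V)\in\T^2$. Then $|y(s_0)|\le r$, and $|y(s)|\le2r$ during a further time $\eps/(1+|v|+|V|)$. Hence
\[
\indc_{\eps^{1/4}\le s_0<\delta}\le\frac{1+|v|+|V|}\eps\int_{\eps^{1/4}}^{2\delta}\indc_{|y(s)|\le2r}\,ds .
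\]
For fixed $s$, the boost $z\mapsto z^{s,w}$ preserves both $dz$ and $y(s)$. Making this change of variables and averaging over $|w|\le1$, we obtain
\[
\int(1+|v|+|V|)\,\indc_{|y(s)|\le2r}\,|D_t(Y,z)|\,dY\,dz\le Cr^2\|D_t\|_3 .
\]
By Proposition~\ref{key}, this part of the error is at most $CN\eps^{-1}\delta r^2\alpha^3\le C\delta\alpha$.

\smallskip\noindent
{\bf Step 3.} {\it Repeated collisions.}
After this replacement, we use \eqref{flux} to parametrize each bracket of $\varphi_1$ by its time $s$ and its incoming contact $(Y_*,q,v)$. The resulting measure is $\alpha^{-2}b_-\,ds\,dY_*\,dq\,dv$.

Suppose that the backward motion of the pair has no collision in $(0,s)$. Then $Y_*=\gamma^Y(s)$, the atom has velocity $v$ at time $0$, and the bracket is the one in $H$. Since $dY_*=dY$, we recover the integrand of the second term of \eqref{first}.

By Lemma~\ref{geom}, an earlier collision is possible only if
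\[
|v-\alpha V|\le C\alpha|\Omega|\qquad\text{or}\qquad\delta\big(|v|/\alpha+|V|\big)\ge1/2,
\]
the second case accounting for a turn around the torus. On these two sets, both integrands are bounded by $C\alpha^{-2}|b|\,e^{-\beta(E(Y_*)+|v|^2/2)}$, by Lemma~\ref{static} and conservation of energy. On the first set, $|b|\le C\alpha|\Omega|$ and $v$ lies in a disc of area $C\alpha^2\Omega^2$, so its contribution is $O(\delta\alpha)$. By Markov's inequality, the second set contributes $O(\delta^2\alpha^{-3})$, which is also $O(\delta\alpha)$. Thus the first expectation is given by \eqref{first}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

For $0\le l\le T/\delta$, let $P_l$ be the law of the path which follows the mechanical system up to time $l\delta$, and then continues as the linear Boltzmann process up to time $T$. The laws $P_{l+1}$ and $P_l$ are obtained from the two laws compared in Proposition~\ref{onestep} by the same Markov continuation. Hence $|P_{l+1}-P_l|\le C\delta\alpha$.

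The law $P_{T/\delta}$ is that of $Y$. The law $P_0$ differs from that of $\bar Y$ only through the initial density, by $O(\eps/\alpha^2)$ according to Lemma~\ref{static}. Summing over $l$ gives the bound $CT\alpha$. \qed

\section{Convergence to the Ornstein--Uhlenbeck process}\label{sec5}

By Theorem~\ref{thm1}, it suffices to study $\bar Y$ in the limit \eqref{limit}, where $\eps/\alpha^3\to0$. The computation of the coefficients is the usual one \cite{DGL2,BGS2}. Constants may now depend on $T$ and $g_0$. We use repeatedly that the density of $\bar Y(t)$ is at most $C\bar M$.

\subsection{Averaging of the fast rotation}

\begin{lem}\label{avg}
For every $\psi\in L^1(\bar M)$,
\[
\E\sup_{t\le T}\Big|\int_0^t\big(\psi-\langle\psi\rangle\big)(\bar Y(s))\,ds\Big|\longrightarrow0 .
\]
\end{lem}

\begin{proof}
The left side is at most $C\|\psi\|_{L^1(\bar M)}$. By density and linearity, we may take $\psi=e^{ik\Theta}\chi(X,U)$, with $k\neq0$ and $\chi$ smooth and compactly supported in $\{\Omega\ne0\}$. Between two jumps $\Theta$ rotates at the constant speed $\alpha\Omega/\eps$. An integration by parts bounds the integral over any interval without jumps by $C\eps/\alpha$. The mean number of jumps is $O(\alpha^{-2})$, so the expectation is $O(\eps/\alpha^3)$.
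\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}

Put $\xi=V\cdot\nu+\ell\Omega$, so that $b=v\cdot\nu-\alpha\xi$. Gaussian integration gives
\[
\int Mb_-^2\,dv=\frac1{2\beta}+\frac{a\alpha\xi}2+O(\alpha^2\xi^2),\qquad
\int Mb_-^3\,dv=\frac a{2\beta}+O\big(\alpha(1+|\xi|)^3\big).
\]
We insert these in \eqref{law2}, recalling that $\mu=O(\alpha^2)$. In the drift of $\bar U$, the term of order $1/\alpha$ vanishes by \eqref{div}. The drift and the infinitesimal covariance are therefore
\begin{align*}
\frac1{\alpha^2}\int(U'-U)\,Mb_-\,dq\,dv&=-a\int_{\partial\Sigma}\xi e\,dq+O\big(\alpha(1+|U|)^2\big),\\
\frac1{\alpha^2}\int(U'-U)^{\otimes2}Mb_-\,dq\,dv&=\frac{2a}\beta\int_{\partial\Sigma}e\otimes e\,dq+O\big(\alpha(1+|U|)^3\big).
\end{align*}
We have replaced $\partial\Sigma_\alpha$ by $\partial\Sigma$, since corresponding points have the same $\nu$ and $\ell$, and the arc lengths differ by a factor $1+O(\alpha)$. As $\langle\nu\rangle=0$ and $\langle\nu\otimes\nu\rangle=\frac12\mathrm{Id}$, the leading terms have averages $-\Gamma U$ and $Q$, where
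\[
\Gamma=a\,\mathrm{diag}\Big(\frac L2,\frac L2,\frac\cK I\Big),\qquad
Q=\frac{2a}\beta\,\mathrm{diag}\Big(\frac L2,\frac L2,\frac\cK{I^2}\Big).
\]
Let $\cM$ be the martingale part of $\bar U$. Lemma~\ref{avg} shows that
\begin{equation}\label{sde}
\bar U(t)=\bar U(0)-\int_0^t\Gamma\bar U(s)\,ds+\cM(t)+o(1),
\end{equation}
uniformly on $[0,T]$ in probability, and that the predictable bracket of $\cM$ at time $t$ tends to $tQ$ in probability. Moreover $\E\sum_{t\le T}|\Delta\cM(t)|^4=O(\alpha^2)$, by \eqref{law2}.

We apply the martingale central limit theorem \cite[Theorem 7.1.4]{EK}. It states that square-integrable martingales starting at $0$ converge in law to a Brownian motion with covariance $Q$, provided their brackets are continuous and tend to $tQ$ in probability, and their largest jump tends to $0$ in $L^2$. These conditions hold for $\cM$. They still hold if $g_0$ is multiplied by a bounded nonnegative function and renormalized, and the limit is then the same. So $(\bar Y(0),\cM)$ converges jointly, and the limiting Brownian motion is independent of the initial state.

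The solution of the linear equation \eqref{sde} depends continuously, in the uniform norm, on $\bar U(0)$ and on the driving term. So does $\bar X(t)=\bar X(0)+\int_0^t\bar V\,ds$. Hence $(\bar X,\bar U)$ converges in law to the solution of \eqref{OU}. \qed

\subsection{Proof of Theorem~\ref{thm2}}

The operator $\cL$ is symmetric in $L^2(\bar M)$ and $V\cdot\nabla_X$ is antisymmetric. So the law of the limiting process at time $t$ is the $(X,U)$-marginal of $\bar Mg(t)$, with $g$ the solution of \eqref{FP}. Let $\psi$ be continuous and compactly supported, and let $0\le t_1<t_2\le T$. Theorem~\ref{thm1}, Lemma~\ref{avg} and Theorem~\ref{thm3} give
\[
\int_{t_1}^{t_2}\!\!\int\psi\,f^{(1)}_{N+1}\,dY\,dt\longrightarrow\int_{t_1}^{t_2}\!\!\int\langle\psi\rangle\,\bar Mg\,dY\,dt=\int_{t_1}^{t_2}\!\!\int\psi\,\bar Mg\,dY\,dt .
\]
The functions $\indc_{[t_1,t_2]}\psi$ span a dense subspace of $L^1$, and $f^{(1)}_{N+1}\le\|g_0\|_\infty F$ is uniformly bounded. The weak-$\star$ convergence follows. \qed

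\section{Conclusion and open problem}

The positivity of the curvature was needed only for Lemma~\ref{geom}. The double logarithm comes from \eqref{interp}, which takes a square root of the error at each of the $O(T/\alpha)$ time steps. Reaching $\alpha=\eps^\kappa$ for some $\kappa>0$ would require a stability estimate without this loss, and we leave that question open.

\appendix

\section{Technical estimates}

\subsection{Proof of Lemma~\ref{static}}

Let $\cZ_j$ be the volume of the admissible positions of $j$ atoms alone. Adding one atom at a time, we get $(1-\pi\eps)\cZ_j\le\cZ_{j+1}\le\cZ_j$ for $j<N$.

Let $A$ be admissible, with $k\le N$ atoms. The positions of $N-k$ further atoms which are compatible with $A$ and with each other have volume $(1-\theta(A))\cZ_{N-k}$. Here $\theta(A)$ is the probability that one of them overlaps $A$, under the uniform law on the admissible positions of $N-k$ atoms alone. Under that law each atom is uniformly distributed on the torus. Hence
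\[
\theta(A)\le CN(\eps^2/\alpha^2+k\eps^2)=C(\eps/\alpha^2+k\eps).
\]
Setting $\bar\theta=\int\theta(Y)\bar M(Y)\,dY=O(\eps/\alpha^2)$, we obtain
\[
\frac{F(A)}{M(A)}=\frac{\cZ_{N-k}}{\cZ_N}\ \frac{1-\theta(A)}{1-\bar\theta}\ \prod_{i<k}(1-i\eps).
\]
Each of the three factors is at most $2^{k+1}$ and differs from $1$ by at most $C^{k+1}\eps/\alpha^2$. Thus $|F/M-1|\le C^{k+1}\eps/\alpha^2$. This also holds for $k>N$, where $F=0$ and $2^k\eps\ge1$. The same argument, with $\bar\theta=0$, applies to $G$. Since $M(A)\le C^{k+1}e^{-\beta E(A)}$, the lemma follows for $\lambda$ large. \qed

\subsection{Proof of Lemma~\ref{cont}}

Fix $n$, the times $t_i$ and the velocities $u_i$. Let
\[
K=|A|+n+\alpha^{-1}+E(A_\tau),
\]
which by \eqref{energy} does not depend on the parents or the contact points. Set $b_i=0$ once the tree has been stopped, so that $1+J^2\le2\prod_i(1+b_i^2)$.

If the parent $p_i$ is an atom, then $|b_i|\le|u_i|+|v_{p_i}|$. If it is the body, then $|b_i|\le|u_i|+C\alpha|U|$. The energy never exceeds $E(A_\tau)$. So, whatever the previous parameters,
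\[
\sum_{p_i}c_{p_i}\int(1+b_i^2)\,dq_i\le\frac C\alpha(1+|u_i|^2)K .
\]
We apply this for $i=n,\dots,1$, and integrate over the ordered times, which gives $h^n/n!$. Next,
\[
\frac{K^n}{n!}\,\omega_j(A_\tau)\le C^ne^{\beta K/4}\omega_j(A_\tau)\le C^ne^{\beta/4\alpha}\,\omega_{j+1}(A_\tau).
\]
By \eqref{energy}, the contribution of the trees with $n$ creations is therefore at most
\[
2e^{\beta/4\alpha}\,\omega_{j+1}(A)\Big(\frac{Ch}\alpha\int_{\R^2}(1+|u|^2)\,e^{-\beta|u|^2/8}\,du\Big)^n .
\]
This is the first claim, and the second follows by summing over $n$. \qed

\end{document}
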